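# Dislocation Condensation in Chiral Columnar Phases: Critical Couplings of the Tilt Grain Boundary and Moiré States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirality enters a hexagonal columnar crystal through screw dislocations. Kamien and Nelson obtained the critical couplings of the resulting tilt grain boundary and moiré phases from the energy of a single dislocation. We instead minimize the London energy over all periodic arrangements, with all interactions included. Both thresholds lie strictly below the single-dislocation values, by an amount which diverges with the bend modulus. For sufficiently stiff columns we find the tilt threshold exactly: no array of parallel screws does better than isolated, evenly spaced walls of finite angle. For the moiré threshold we prove upper and lower bounds over three-dimensional screw networks, which coincide in the limit of stiff columns and stiff bond order.

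## 1. Introduction and Summary

Concentrated DNA, other helical polymers and chiral discotics crystallize into hexagonal arrays of columns. Their molecules prefer to twist, and a bulk crystal can accommodate this by admitting defects. Kamien and Nelson [1] identified two chiral couplings. The first, $\gamma$, twists the director and produces a tilt grain boundary phase, like the Renn–Lubensky phase of smectics [2]. The second, $\gamma'$, twists the bond order and produces the moiré phase. In terms of the line energy $f_{\rm screw}$ and Burgers vector $b$ of a screw dislocation, they found

$$\gamma_c=f_{\rm screw}/b,\qquad \gamma_c'=2f_{\rm screw}/b .\tag{1.1}$$

Yan and Lubensky [3] recomputed $f_{\rm screw}$ with a finite penetration depth for rotations about the columns, and kept the second relation.

Equation (1.1) neglects interactions, as is appropriate for dilute vortices in a superconductor. A columnar screw, however, has a long-ranged parabolic strain field, like a smectic edge dislocation [4]. We show that this field binds the dislocations together. Interacting dislocation lattices have been studied for the smectic twist grain boundary phase [5], but we know of no earlier determination of the columnar thresholds over all arrangements.

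We use the London limit of the Landau theory of [1]. Its moduli are the shear modulus $\mu$, the twist and bend constants $K_2$ and $K_3$, the bond-angle stiffness $K_A$, and two constants $C$ and $g$ which tie the director and the bond angle to the lattice. Define

$$\epsilon_0=\frac{b^2\sqrt{\mu C}}{4\pi},\qquad \beta=\frac{K_3\mu}{K_2C},\qquad \Lambda=1+\sqrt\beta,\qquad h=\frac18\sqrt{\frac{gK_A}{\mu K_2}} .$$

Let $f_0$ be the line energy that a screw would have if $K_3=K_A=0$, and write

$$\gamma_c=(f_0+\epsilon_0\Delta)/b,\qquad \gamma_c'=2(f_0+\epsilon_0\Delta')/b .\tag{1.2}$$

For $K_A=0$ or $g\ll\mu$, (1.1) amounts to $\Delta=\Delta'=\ln\Lambda$. Our results hold in the type II limit of vanishing core size. They involve

$$W(d)=\ln\Lambda-\frac{\pi\sqrt\beta}{d}+2\sum_{n\ge1}\mathcal K_0(nd/\Lambda),\qquad \Delta_+=\min_{d>0}W(d),\tag{1.3}$$

$$\Delta_\infty=1+\gamma_E-\ln4\approx0.191,\qquad \Delta_-=\max\Big\{0,\frac{\beta\Delta_\infty-\ln(1+\beta/2)}{\beta+2}\Big\},$$

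where $\mathcal K_\nu$ is a modified Bessel function and $\gamma_E$ is Euler's constant.

For the tilt phase we set $K_A=0$, as in the dislocation energies of [1]. For every $\beta>0$ we prove

$$\Delta_-\le\Delta\le\Delta_+<\min\{\ln\Lambda,\ \Delta_\infty\}.\tag{1.4}$$

At $\beta=100$, for example, $0.148<\Delta<0.191$, whereas (1.1) gives $2.40$. Moreover there is a finite $\beta_0$ such that

$$\Delta=\Delta_+\quad\text{exactly, for all }\beta\ge\beta_0 .\tag{1.5}$$

For the moiré phase we prove

$$\min\{0,\ln 2h\}\le\Delta'\le\min\{\Delta_+,\ \ln2h+0.70\},\tag{1.6}$$

$$\Delta_-\le\Delta'\le\Delta_+\qquad\text{if } h\ge3/4 .\tag{1.7}$$

Here the lower bounds hold for all $g\le4\mu$. The upper bounds refer to $g/\mu\to0$ at fixed $h$. By (1.7), $\Delta'\to\Delta_\infty$ as $\beta\to\infty$ when $h\geq 3/4$. We have not found the value of $\beta_0$, nor the exact moiré threshold for $h<3/4$.

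In section 2 we reduce the energy of a screw network to a scalar interaction. In section 3 we compute the energies of a line and of a wall. Section 4 treats the tilt phase and section 5 the moiré phase. Two positivity arguments are given in the appendices.

## 2. Free Energy of a Screw Network

### 2.1 The London theory

Let $w_{\nu i}$ be the distortion, equal to $\partial_\nu u_i$ away from defects, with Roman indices in the $xy$ plane. Let $\delta\vec n$ be the director tilt and $\theta_6$ the bond angle. The free energy density is

$$\begin{aligned}\mathcal F={}&\mu w_{(ij)}^2+\tfrac\lambda2w_{ii}^2+\tfrac C2(w_{zi}-\delta n_i)^2+\tfrac g2\big(\theta_6-\tfrac12\epsilon_{ij}w_{ij}\big)^2+\tfrac{K_A}2(\partial_z\theta_6)^2\\&+\tfrac{K_1}2(\nabla_\perp\!\cdot\delta\vec n)^2+\tfrac{K_2}2(\nabla_\perp\!\times\delta\vec n)^2+\tfrac{K_3}2(\partial_z\delta\vec n)^2-\gamma\nabla_\perp\!\times\delta\vec n-\gamma'\partial_z\theta_6 ,\end{aligned}\tag{2.1}$$

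where $w_{(ij)}$ is the symmetric part. Each dislocation also has a core energy $E_c$ per unit length. As in the defect calculations of [1], the theory is harmonic, and achiral cross couplings between $\delta\vec n$ and $\theta_6$ are omitted.

We consider the defects used in [1,3], namely horizontal screws of the favored handedness. A *network* consists of straight segments along the three lattice directions, lying in any number of horizontal planes. A segment with unit tangent $\vec t$ has Burgers vector $b\vec t$, so the outgoing tangents at a node sum to zero. Networks are periodic, with arbitrarily large and complicated unit cells.

The dislocation density $\alpha_{ij}$ is then symmetric and divergence free, and ${\rm Tr}\,\alpha$ is $b$ times the length density. Its average satisfies [1]

$$2\langle\partial_z\theta_6\rangle-\langle\nabla_\perp\!\times\delta\vec n\rangle=-\langle{\rm Tr}\,\alpha\rangle .\tag{2.2}$$

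In a *tilt state* all lines are parallel to $\hat x$ and $\theta_6$ is periodic. In a *moiré state* $\delta\vec n$ is periodic and the network is arbitrary, except that $\langle\alpha_{ij}\rangle$ must be isotropic to keep the strain bounded. Let $f$ be the achiral energy per unit length of dislocation. By (2.2), the crystal first loses to a state of either kind when the magnitude of the corresponding coupling reaches

$$\gamma_c=\inf_{\rm tilt}f/b,\qquad\gamma'_c=2\inf_{\text{moiré}}f/b .$$

### 2.2 The interaction kernel

For $q_\perp\ne0$ write $w_{ij}=\partial_iu_j$ and $w_{zi}=\partial_zu_i-\sigma_i$. The slip $\vec\sigma$ is transverse, with magnitude $|{\rm Tr}\,\alpha|/q_\perp$, so only transverse fields respond. Eliminating $\theta_6$ replaces $\mu$ by

$$\bar\mu=\mu+\frac14\frac{gK_Aq_z^2}{g+K_Aq_z^2},$$

and leaves the energy

$$\tfrac12\bar\mu q_\perp^2|u|^2+\tfrac12C|iq_zu-\sigma-\delta n|^2+\tfrac12(K_2q_\perp^2+K_3q_z^2)|\delta n|^2 .$$

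These are three springs in series, with minimum

$$\tfrac12|{\rm Tr}\,\alpha|^2\Big[\frac{q_\perp^2}{C}+\frac{q_z^2}{\bar\mu}+\frac{q_\perp^2}{K_2q_\perp^2+K_3q_z^2}\Big]^{-1}.\tag{2.3}$$

The kernel used for $f_{\rm screw}$ in [1] is the case $C=\infty$, $K_2=K_A=0$.

We now measure horizontal lengths in units of $\sqrt{K_2/C}$ and vertical lengths in units of $\sqrt{K_2/\mu}$. Let $p$ and $k$ be the horizontal and vertical wavenumbers, and $q^2=p^2+k^2$. Let $\rho_{\bf q}$ be the Fourier coefficients of the length density $\rho$. With a Gaussian core of size $\xi$,

$$f=E_c+\frac{2\pi\epsilon_0}{\rho_0}\sum_{\bf q}\hat V\,|\rho_{\bf q}|^2e^{-\xi^2q^2},\qquad \hat V(p,k)=\Big[q^2+\frac{p^2}{p^2+\beta k^2}\Big]^{-1},\tag{2.4}$$

when $\bar\mu=\mu$. In general the kernel for $p\ne0$ lies between $\hat V$ and $(1+g/4\mu)\hat V$.

Modes with $p=0$ need separate treatment, since $\alpha_{ij}$ then fixes $\partial_zw_{ij}$.

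- In a tilt state the kernel is $1/k^2$ for $k\neq0$, in agreement with (2.4). The mean director twist gives $\hat V(0,0)=1$.
- In a moiré state the bond angle contributes $K_A/[4K_2(1+\ell^2k^2)]$ for all $k$, including $k=0$, with $\ell=8h\mu/g$. The traceless part of $\alpha_{ij}$ adds a nonnegative shear energy.

In real space the bond-angle kernel is

$$V_A(z)=h\,e^{-|z|/\ell}.\tag{2.5}$$

Finally, $f_0=E_c+\epsilon_0[\ln(1/\xi)-\gamma_E/2]$. Here and below we drop terms which vanish as $\xi\to0$ at fixed $\beta$ and $h$. In our lower bounds these terms are independent of the network.

## 3. Isolated Lines and Isolated Walls

Multiplying the numerator and denominator of $\hat V$ by $p^2+\beta k^2$ turns the denominator into $(p^2+a_1^2)(p^2+a_2^2)$. Here $a_1a_2=\sqrt\beta k^2$ and $(a_1+a_2)^2=1+\Lambda^2k^2$. Therefore

$$\int\frac{dp}{2\pi}\hat V(p,k)=\frac{1}{2\sqrt{k^2+\Lambda^{-2}}}\quad(k\ne0),\qquad\int\frac{dp}{2\pi}\hat V(p,0)=\frac12 .\tag{3.1}$$

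Integration over $k$ gives $f_{\rm screw}=f_0+\epsilon_0\ln\Lambda$.

The value of (3.1) at $k=0$ lies below its limit as $k\to0$, by $\sqrt\beta/2$. A single line is insensitive to this discontinuity, but a wall is not. Place lines at $y=0$, $z=nd$, and repeat this wall at intervals $L\to\infty$. Only the wavenumbers $k_m=2\pi m/d$ occur, and $f=f_0+\epsilon_0W(d)$ with

$$W(d)=\int dp\Big[\frac1d\sum_m\hat V(p,k_m)-\frac1{2\sqrt{1+p^2}}\Big].\tag{3.2}$$

The form of the cutoff is immaterial here. Indeed $\hat V-(1+q^2)^{-1}$ contributes an absolutely convergent sum, while $(1+q^2)^{-1}$ contributes $2\sum_{n\ge1}\mathcal K_0(nd)$. Using (3.1),

$$W(d)=\frac\pi d+\ln\frac d{4\pi}+\gamma_E+\sum_{m\ge1}\Big[\Big(m^2+\frac{d^2}{4\pi^2\Lambda^2}\Big)^{-1/2}-\frac1m\Big].\tag{3.3}$$

Poisson summation converts this into (1.3).

Equation (1.3) gives $W<\ln\Lambda$ at large $d$, and (3.3) gives $W(\pi)<\Delta_\infty$. This proves the upper bounds in (1.4). In physical units, the binding energy per unit length at large spacing $d$ is $b^2\sqrt{\mu K_3}/4d$. It involves neither $C$ nor $K_2$, and the same discontinuity is present in the kernel of [1].

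## 4. The Tilt Grain Boundary Threshold

### 4.1 Screened interactions

To bound every array at once we use Onsager's screening argument [6], in the form now known as a linear programming bound [7]. Suppose that an integrable function $U(y,z)$ satisfies

$$U\ge0,\qquad\hat U\le\hat V .\tag{4.1}$$

Replacing $\hat V$ by $\hat U$ lowers (2.4). The result is a sum over pairs of lines, and discarding the pairs of distinct lines lowers it again. Only the self-energy remains, so

$$\Delta\ge I[U]\equiv\int\frac{dp\,dk}{2\pi}\Big[\hat U-\frac1{1+q^2}\Big].\tag{4.2}$$

For instance, $\hat Y_M=1/(q^2+M^2)$ satisfies (4.1) when $M\ge1$, and $I[Y_M]=-\ln M$. Taking $M=1$ gives $\Delta\ge0$.

For (4.2) to be sharp on a wall, $U$ must vanish at the other lines of the wall, and $\hat U$ must touch $\hat V$ at every $k_m$. In one dimension such functions are built by band-limited interpolation [7]. Here we must also control the dependence on $y$. We shall use

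$$S(k)=\frac{\sin^2(kd/2)}{(kd/2)^2},\qquad T(k)=\frac{S(k)}{1+k^2},\qquad B(t)=\frac{td^2/4}{\sinh^2(d\sqrt t/2)} .$$

The inverse transform $T(z)$ is a triangle convolved with an exponential, and so is positive. We also need the identities

$$\int\frac{dk}{2\pi}\,e^{ikz}\,\frac{1-B(t)S(k)}{k^2+t}=\frac12\int_0^{(d-|z|)_+}\!ds\,\Big[\frac{\sinh(s\sqrt t/2)}{\sinh(d\sqrt t/2)}\Big]^2,\tag{4.3}$$

$$\frac{B(t)}t=\sum_m\partial_k\Big[\frac k{k^2+t}\Big]_{k=k_m}.\tag{4.4}$$

The first follows by doing the $s$ integral and transforming back. The second is the $d$ derivative of $d^{-1}\sum_m(k_m^2+t)^{-1}=\coth(d\sqrt t/2)/2\sqrt t$.

The right side of (4.3) is *completely monotone* in $t$, that is, a positive superposition of exponentials $e^{-\tau t}$. To see this, expand the ratio of hyperbolic sines as a product. Each factor has the form $(1+cs^2t)/(1+cd^2t)$ with $c>0$ and $s\le d$, and is completely monotone.

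### 4.2 Infinitely stiff columns

As $\beta\to\infty$ the kernel becomes $1/q^2$ for $k\ne0$, but remains $1/(1+p^2)$ at $k=0$. The minimum of (3.3) is then $\Delta_\infty$, at $d=\pi$. Set $d=\pi$ and $B=B(p^2)$, and define

$$\hat U_\infty=\hat P+\hat Q\,T,\qquad\hat P=\frac{1-BS}{q^2},\qquad\hat Q(p)=\frac1{1+p^2}-\frac{1-B}{p^2}.\tag{4.5}$$

By (4.3), $P$ is a positive superposition of Gaussians in $y$ at each $z$. By (4.4),

$$Q(y)=\tfrac12e^{-|y|}-\sum_{m\ge1}|y|e^{-2m|y|}=\tfrac12e^{-|y|}\Big(1-\frac y{\sinh y}\Big)\ge0 .\tag{4.6}$$

Hence $U_\infty\ge0$. Note also that $\hat U_\infty(0,0)=1$.

The inequality $1/B\ge1+\pi^2p^2/12$ implies

$$\hat Q\le(1-\pi^2/12)B<0.18\,B .\tag{4.7}$$

Direct substitution then gives

$$1-q^2\hat U_\infty=T\Big[(B-\hat Q)k^2+\frac1{1+p^2}\Big]\ge\frac T{1+q^2}.\tag{4.8}$$

It remains to evaluate $I$. Since $P$ vanishes for $|z|\ge d$, Poisson summation gives

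$$\int\frac{dk}{2\pi}\hat P=\frac1d\sum_m\hat P(p,k_m)=\frac1d\sum_m\hat V(p,k_m)-\frac{\hat Q}d ,\tag{4.9}$$

with $\hat V$ the limiting kernel. Because $Q(0)=0$, every term containing $\hat Q$ integrates to zero over $p$. Comparison with (3.2) shows that $I[U_\infty]=\Delta_\infty$.

### 4.3 Arbitrary bend modulus

For finite $\beta$ take

$$U=(1-M^{-2})\,U_\infty+M^{-2}\,Y_M,\qquad M^2=1+\beta/2 .\tag{4.10}$$

Then $U\ge0$ and $\hat U(0,0)\le1$. Furthermore

$$\begin{aligned}1-q^2\hat U&\ge\frac{(1-M^{-2})T}{1+q^2}+\frac1{M^2+q^2}\ \ge\ \frac T{1+q^2}+\frac{1-T}{M^2+q^2}\\&\ge\frac1{1+q^2+\beta(1-T)/2}\ \ge\ \frac1{1+q^2+\beta k^2}\ \ge\ 1-q^2\hat V .\end{aligned}$$

The five steps use, in order, (4.8), the bound $M^2(1+q^2)\ge M^2+q^2$, convexity of $1/x$, the bound $1-T\le(1+\pi^2/12)k^2\le2k^2$, and $q^2(p^2+\beta k^2)\ge p^2(q^2+\beta k^2)$.

Thus (4.1) holds, and

$$I[U]=\frac{\beta\Delta_\infty-\ln(1+\beta/2)}{\beta+2}.$$

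This completes the proof of (1.4).

### 4.4 The exact threshold

For large $\beta$, (3.3) has a local minimum at a spacing $d$ which tends to $\pi$. We now use this $d$ in $S$, $T$ and $B$, while $Q$ continues to denote the fixed function (4.6).

Let $t_\pm$ be the roots of $(p^2-t)(p^2-\beta t)+p^2=0$. They have positive real parts for $p\neq0$, and

$$\hat V=\sum_\pm\frac{r_\pm}{k^2+t_\pm},\qquad r_\pm=\pm\frac{t_\pm-p^2/\beta}{t_+-t_-}.$$

Write $[\![F]\!]=\sum_\pm r_\pm F(t_\pm)$. This is a divided difference of $(t-p^2/\beta)F(t)$, so it stays regular when the roots merge. Define

$$\hat P_\beta=\Big[\!\!\Big[\frac{1-B(t)S}{k^2+t}\Big]\!\!\Big],\qquad\hat Q_\beta=[\![B/t]\!]=\frac1{1+p^2}-[\![(1-B)/t]\!],$$

$$\hat U_\beta=\hat P_\beta+\big(\hat Q_\beta-\tfrac12\hat Q\big)\frac S{1+k^2}+\tfrac12\hat Q\,\frac{4S}{4+k^2}.\tag{4.11}$$

Appendix A shows that $U_\beta$ satisfies (4.1) for all sufficiently large $\beta$.

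Equations (3.2) and (4.4) give $Q_\beta(0)=-d^2W'(d)/2\pi=0$. Equation (4.9) also holds with $P_\beta$ and $Q_\beta$ in place of $P$ and $Q$. Hence $I[U_\beta]=W(d)$. The lower bound is attained by isolated walls, which proves (1.5).

Expanding (3.3), we find

$$\gamma_c=\frac{f_0}b+\frac{\epsilon_0}b\Big[1+\gamma_E-\ln4-\frac{\zeta(3)}{8\Lambda^2}+O(\Lambda^{-4})\Big].$$

The optimal wall rotates the columns through a finite angle, which tends to $(b/\pi)\sqrt{\mu/K_2}$ as $\beta\to\infty$.

## 5. The Moiré Threshold

### 5.1 Ropes and honeycombs

We obtain upper bounds from two trial networks, with $g/\mu\to0$.

The first superposes three copies of the wall array of section 3, rotated by $120^\circ$ about $\hat z$. Its mean dislocation density is isotropic. The copies share only the modes with $p=0$, which contribute $O(1/L)$ to $f$. Hence $\Delta'\le\Delta_+$.

These walls divide the crystal into vertical prisms, and by (2.2) each prism carries double twist. A lattice of twisted ropes was suggested as a competitor of the moiré state in [8]. In a real material, anharmonic strain will limit the prism size.

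The second trial network is the honeycomb of [1], in widely separated planes. Let $D$ be the distance from the center of a hexagon to a side, so that the length per unit area is $1/D$. By (2.5), the modes with $p=0$ contribute $2\pi h/D$ to $\Delta'$.

For $p\ne0$, let $\rho^{(a)}$, $a=1,2,3$, be the Fourier amplitudes of the three families of edges, and let $X=\sum_{a\ne a'}\rho^{(a)}\rho^{(a')*}$. A symmetric, divergence-free $\alpha_{ij}$ is proportional to the transverse projector, so $|{\rm Tr}\,\alpha|^2=\sum_{ij}|\alpha_{ij}|^2$. This reads $X=X/4$. Thus $X=0$, and the three families do not interact through these modes.

The reciprocal vectors are $\vec G=(\pi/D)(j/\sqrt3,\,l)$ with $j\equiv l\pmod 2$. For edges along $\hat x$ the squared amplitude in one plane is $c_j/9D^2$, where

$$c_j=\frac{\sin^2(\pi j/3)}{(\pi j/3)^2},\qquad c_0=1,\qquad\sum_{j\ge1}c_j=1 .$$

Using $\hat V\le1/q^2$ and integrating over $k$, these modes contribute at most $\frac13\sum_jc_j(\pi/D)\sum_l|\vec G|^{-1}$ to $f/\epsilon_0$, with the cutoff understood. We subtract the elastic part of $f_0$ and, for $j\ne0$, apply Poisson summation in $l$. This gives

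$$\Delta'\le\frac{2\pi h}D+\ln D+c_H,$$

$$c_H=\frac{\gamma_E-\ln4\pi}3+\frac23\sum_{j\ge1}c_j\Big[-\ln\frac{\pi j}{\sqrt3}+2\sum_{n\ge1}(-1)^{jn}\mathcal K_0\Big(\frac{\pi jn}{\sqrt3}\Big)\Big].$$

The three contributions to $c_H$ are $-0.6513$, $-0.6854$ and $-0.1132$.

The best choice is $D=2\pi h$, and $1+\ln\pi+c_H\approx0.695$. This proves the upper bound in (1.6). As $h\to0$ the optimal cell in this bound shrinks, until the core size intervenes.

### 5.2 Arbitrary networks

Lines in a network turn at nodes, so section 4.1 does not apply directly. We use the monotonicity formula for balanced networks [9].

Consider one plane of the network. Let $\mathcal L(r)$ be the length within a distance $r$ of any chosen point of that plane. Then

$$\mathcal L(r)/r\ \text{ is nondecreasing.}\tag{5.1}$$

To prove this, take a smooth, nonincreasing, compactly supported $\varphi(r)$. Integrate the tangential derivative of $\varphi\,\vec r\cdot\vec t$ along every segment. The endpoint terms cancel at the nodes, so

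$$\int(\varphi+r\varphi'\cos^2\vartheta)\,d\rho=0,$$

where $\vartheta$ is the angle between $\vec r$ and $\vec t$. Hence $\int(\varphi+r\varphi')\,d\rho\le0$. Applied to dilates of $\varphi$, this says that $R^{-1}\int\varphi(r/R)\,d\rho$ is nondecreasing in $R$. Letting $\varphi$ approach a step function gives (5.1).

The potential produced at the chosen point by a decaying radial kernel $A(r)$ is

$$\int A\,d\rho=\int_{[0,\infty)}N_A(r)\,d\Big(\frac{\mathcal L}r\Big),\qquad N_A(r)=-\int_r^\infty r'A'(r')\,dr' .\tag{5.2}$$

If $N_A\ge0$, this potential is nonnegative everywhere. On the network $\mathcal L/r$ starts from at least $2$. The potential there is therefore at least $2N_A(0)=\int_{-\infty}^\infty A(|x|)\,dx$, which is its value for a straight line.

We now read the kernels of sections 4.1–4.3 as three-dimensional, axially symmetric ones. At each $z$, both $Y_M$ and $P$ decrease with $r$, the latter because it is a superposition of Gaussians. This remains true after smearing over the core. By (5.2), each contributes at least its straight-line self-energy.

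The kernel $Q(r)$ changes sign, but Appendix B shows that $N_Q\ge0$. The term $Q(r)T(z)$ therefore contributes a nonnegative energy, while its straight-line value is zero. Thus, for $U=Y_M$ and for (4.10), every network has $U$-energy at least $f_0+\epsilon_0I[U]$ per unit length.

We must still compare the $U$-energy with the true energy. For $p\ne0$ we have $\hat U\le\hat V$. The modes with $p=0$ describe the plane-averaged density, which is nonnegative. It is therefore enough that

$$V_A(z)\ge\bar U(z)\equiv\int d^2r\,U(r,z).\tag{5.3}$$

Note that $g\le4\mu$ implies $\ell\ge2h$.

For $U=Y_M$ we have $\bar U=e^{-M|z|}/2M$, and (5.3) holds with $M=\max\{1,1/2h\}$. This gives the lower bound in (1.6).

For (4.10) we use $T(z)\le e^{-|z|}/2B(1)$, which follows from $e^{-|z-z'|}\le e^{-z+z'}$ and the evenness of $T$. Together with (4.3) at $t=0$, it gives

$$\bar U_\infty=\frac{(\pi-|z|)_+^3}{6\pi^2}+\Big(1-\frac{\pi^2}{12}\Big)T(z)\le\frac\pi6e^{-3|z|/\pi}+0.2\,e^{-|z|}<\frac34e^{-2|z|/3}.$$

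Also $\bar Y_M\le\frac12e^{-|z|}$. Hence (5.3) holds whenever $h\ge3/4$, which proves (1.7).

## Appendix A. The Inequalities for $U_\beta$

### A.1 Fourier space

We have $\hat U_\beta(p,0)=1/(1+p^2)$. For $k\neq0$, (4.11) gives

$$\hat V-\hat U_\beta=\frac{k^2S}{1+k^2}\Big[\Phi-\frac{3\hat Q}{2(k^2+4)}\Big],\qquad\Phi=\Big[\!\!\Big[\frac{(t-1)B(t)}{t(k^2+t)}\Big]\!\!\Big].\tag{A.1}$$

We show that the bracket is positive.

*Large $p$.* Let $|p|\ge p_0$, and let $o(1)$ denote terms that are uniformly small when $p_0$ and $\beta$ are both large. The roots are real, with

$$t_+=p^2(1+o(1)),\qquad t_-=(p^2/\beta)(1+o(1)).$$

Their equation gives $\beta t_--p^2=p^2/(p^2-t_-)$. Hence

$$r_+=1+o(1),\qquad r_-=-(1+o(1))\,t_-/p^4 .\tag{A.2}$$

The $t_+$ term of $\Phi$ is positive, and so is the $t_-$ term if $t_-<1$. For $t\ge1$ and $d\ge3$,

$$B(t)\le\Big(1+\frac{d^2t}{24}\Big)^{-2}\le\frac2{3t},\qquad\frac{(t-1)(k^2+4)}{t(k^2+t)}\le\max\Big\{\frac{t-1}t,\frac{4(t-1)}{t^2}\Big\}\le1 .$$

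Thus $\Phi\ge-(\frac23+o(1))/[p^4(k^2+4)]$. Since $\hat Q=-(1+o(1))/p^4$ and $\frac32>\frac23$, the bracket is positive. We fix $p_0$ accordingly.

*Bounded $p$.* Let $|p|\le p_0$. As $\beta\to\infty$ the roots tend uniformly to $p^2$ and $0$. By Cauchy's formula for divided differences, $[\![F]\!]\to F(p^2)$ uniformly for any $F$ analytic near $[0,p_0^2]$.

Write $(t-1)B/t=H-1/t$, where $H=B+(1-B)/t$ is analytic there. The term $-1/t$ contributes to $\Phi$

$$\frac{\hat V(p,k)-\hat V(p,0)}{k^2}=\frac{1-k^2-p^2/\beta}{(1+p^2)(k^2+t_+)(k^2+t_-)} .$$

Consequently

$$(k^2+t_+)(k^2+t_-)\,\Phi=k^2[\![H]\!]+[\![(t_++t_--t)H]\!]+\frac{1-k^2-p^2/\beta}{1+p^2}.$$

The coefficients of this expression tend to those of $(B-\hat Q)k^2+1/(1+p^2)$, with $B$ as in section 4.2.

Now multiply the bracket in (A.1) by the positive factor $(k^2+4)(k^2+t_+)(k^2+t_-)$. The result is a quadratic in $k^2$, whose coefficients converge uniformly to

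$$B-\tfrac52\hat Q,\qquad\tfrac52B-4\hat Q+\frac5{2(1+p^2)},\qquad\frac4{1+p^2}.$$

By (4.7) all three are strictly positive on $|p|\le p_0$. Hence $\hat U_\beta\le\hat V$ for large $\beta$.

### A.2 Real space

The $k$-dependent factors in the last two terms of (4.11) have positive inverse transforms. It suffices to prove $P_\beta\ge0$ and $Q_\beta\ge Q/2$.

Put $\Lambda'=\sqrt\beta-1>0$. Transforming $\hat V$ in $p$ gives $V(y,k)=A_1e^{-a_1|y|}+A_2e^{-a_2|y|}$, with

$$a_{1,2}=\tfrac12\Big[\sqrt{1+\Lambda^2k^2}\mp\sqrt{1+\Lambda'^2k^2}\Big],$$

$$A_{1,2}=\tfrac14\Big[(k^2+\Lambda^{-2})^{-1/2}\pm(k^2+\Lambda'^{-2})^{-1/2}\Big].$$

Each $A_i$ and each $da_i/d(k^2)$ is the Laplace transform, in the variable $k^2$, of

$$(c\,e^{-\tau/\Lambda^2}\pm c'e^{-\tau/\Lambda'^2})/\sqrt\tau,\qquad c\ge c'\ge0,$$

and is therefore completely monotone. Products of completely monotone functions are completely monotone. So is $e^{-a}$ when $a\ge0$ has a completely monotone derivative [10].

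It follows that $V(y,k)$ is a positive superposition of the functions $e^{-\tau k^2}$, for every $y$. By uniqueness of Laplace transforms, the Fourier transform in $y$ of its weight is $[\![e^{-\tau t}]\!]$. Hence $[\![F]\!]$ has a nonnegative inverse transform in $p$ whenever $F$ is completely monotone. Applying this to (4.3) gives $P_\beta\ge0$.

Next, $\hat Q_\beta\to\hat Q$ pointwise. By (A.2) and the uniform convergence on $|p|\le p_0$, we have $|\hat Q_\beta|\le{\rm const}/(1+p^4)$ for all large $\beta$. Therefore $Q_\beta\to Q$ uniformly, together with two derivatives. Both functions are even and vanish at $y=0$, while $Q''(0)=1/6$ and $Q>0$ elsewhere. So $Q_\beta\ge Q/2$ on any fixed bounded interval once $\beta$ is large.

For large $y$ we use (4.4) in the form

$$Q_\beta(y)=\tfrac12e^{-y}+2\sum_{m\ge1}\partial_k\big[kV(y,k)\big]_{k=k_m}.$$

For large $\beta$ and $k\ge k_1\ge1.9$,

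$$a_2\ge a_1\ge\frac{\sqrt\beta k^2}{1+\sqrt\beta k}\ge0.9k .$$

Also $A_i\le1/2k$ and $k|\partial_kA_i|\le1/2k$, and concavity in $k^2$ gives $k\,\partial_ka_i\le2a_i$. Each summand is thus at most $k_m^{-1}\sum_i(1+a_iy)e^{-a_iy}$ in magnitude. The sum is $O(e^{-3y/2})$ for $y\ge1$, uniformly in $\beta$.

Since $Q\le\frac12e^{-y}$, we have $Q_\beta\ge Q/2$ beyond a fixed value of $y$. This completes the proof.

## Appendix B. Positivity of $N_Q$

For $y\ne0$, (4.6) can be written as

$$Q(y)=\frac12\Big[\int_1^\infty ds-2\sum_{s=2,4,\dots}\Big]\,|y|e^{-s|y|}.$$

The function $e^{-s|y|}$ is the integral over $x$ of the radial kernel $s\mathcal K_0(sr)/\pi$. For that kernel $N=\pi^{-1}\int_{sr}^\infty\kappa(x)\,dx$, where $\kappa(x)=x\mathcal K_1(x)$. Differentiating in $s$, we obtain

$$2\pi N_Q(r)=\int_r^\infty\kappa(x)\,dx-2r\sum_{m\ge1}\kappa(2mr).\tag{B.1}$$

We use the tabulated values $\mathcal K_0(0.6)=0.7775$ and $\mathcal K_1(0.6)=1.3028$.

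Suppose first that $r\ge0.6$. We have $\kappa''=x\mathcal K_1-\mathcal K_0$. The ratio $x\mathcal K_1/\mathcal K_0$ is nondecreasing, because $\mathcal K_0(e^u)=\int_0^\infty\exp(-e^u\cosh v)\,dv$ is a marginal of a log-concave function and hence log-concave. The ratio exceeds $1$ at $x=0.6$, so $\kappa$ is convex on $[r,\infty)$. The sum in (B.1) is the midpoint rule for the integral, and so does not exceed it.

Now suppose that $r\le0.6$. The even extension of $\kappa$ has Fourier transform $\pi(1+\omega^2)^{-3/2}$, and $\kappa(0)=1$. Poisson summation gives

$$2\pi N_Q=\int_0^r(1-\kappa)\,dx-\pi\sum_{n\ge1}\Big(1+\frac{\pi^2n^2}{r^2}\Big)^{-3/2}.$$

For $x\le r$ we have $1-\kappa(x)=\int_0^xx'\mathcal K_0(x')\,dx'\ge\frac12x^2\mathcal K_0(r)$. Therefore

$$2\pi N_Q\ge r^3\Big[\frac{\mathcal K_0(0.6)}6-\frac{\zeta(3)}{\pi^2}\Big]>0,$$

since the two terms in the bracket are $0.1296$ and $0.1218$.
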